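\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathrm{Op}^w}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short proof of the macroscopic approximation of tight-binding
dynamics near spectral degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal, Cazeaux, Massatt and Quinn proved that wave packets concentrated near a
degenerate point of a slowly modulated tight-binding Hamiltonian follow
macroscopic models of any prescribed order. This note gives a shorter proof.
Once filtered in frequency, both Hamiltonians are bounded perturbations of the
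same first-order elliptic operator. Duhamel's formula compares the filtered
evolutions and then removes the filters. No expansion of the solution is needed.
The argument also dispenses with the commutator hypothesis of the original
theorem and gives an error linear in time on every polynomial time scale.
\end{abstract}

\noindent{\bf Keywords:} Tight-binding, Dirac equation, wave packets,
frequency filter, Weyl calculus

\section{Introduction}

Tight-binding Hamiltonians describe waves in graphene and related materials at
the scale of the unit cell, whereas transport takes place on the much larger
scale over which their coefficients vary. Near a band crossing, the large-scale
dynamics is governed by a system of Dirac type. This was justified in \cite{FW}
for honeycomb Schr\"odinger operators and in \cite{WKML,QKLW} for twisted bilayer
graphene. A general result, valid at any order $p$, is Theorem 2.14 of Bal,
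Cazeaux, Massatt and Quinn \cite{BCMQ}. With $\delta$ the ratio of the two scales,
it bounds the $H^m$ error of a macroscopic Hamiltonian $\bH_p$ by
\begin{equation}\label{eq:old}
 C\delta^{p+\mu}\,t\,\big(1+(\delta t)^{m+M}\big),\qquad t\ge0,
\end{equation}
where $\mu>0$ is a parameter of the model and $M$ is a large explicit exponent.

Our purpose is to prove this theorem more simply. Its main difficulty is that
the symbol of $\bH_p$ may vanish at frequencies of order $\delta^{-1}$, so that
conservation of energy does not give Sobolev bounds uniform in $\delta$.
In \cite[Lemmas B.5 and B.6]{BCMQ}, such bounds come from a hierarchy of
correctors to the first-order solution. Each corrector costs a power of time,
and the number of correctors is matched to the number of derivatives used by the
residual estimate. This is the source of $M$.

We replace each of the two Hamiltonians by the first-order model above a
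frequency $\delta^{-\eps}$. The resulting operators are uniformly elliptic, so
their evolutions are bounded on every Sobolev space for all time. On smooth
functions they differ from the original operators by $O(\delta^\infty)$. Any
stability bound polynomial in $\delta^{-1}$ therefore suffices to return to the
original evolutions. The correctors, the matching of exponents, the sharp
semiclassical estimates for fractional powers of $\bH_p$, and the commutator
hypothesis \cite[Assumption 2.3]{BCMQ} all become unnecessary, and
\eqref{eq:old} follows with $M=0$.

Frequency filters are a known tool. Allaire, Lamacz and Rauch \cite{ALR} use them
to stabilize high-order homogenized wave equations, and several such
stabilizations are compared in \cite{DGR}. A damped second-order symbol appears
in \cite[Section 5]{BCMQ} for topological reasons. The closest work is the sequel
\cite{BCMQ2}, which treats symbols in $S(1)$ with a global expansion. It constructs
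an effective Hamiltonian with a frequency cutoff and obtains, on elliptic sectors,
an $L^2$ error $O(\delta^{p+\mu}t)$ for all times. Thus neither the cutoff nor the
linear growth for a cut-off model is claimed here. What we add is to filter
\emph{both} Hamiltonians and then remove both filters, which proves the theorem
for $\bH_p$ itself, in every $H^m$ and for all the symbols allowed in \cite{BCMQ}.
The rescaling is that of \cite{BCMQ}. Our three auxiliary lemmas are classical
arguments, versions of which are also used there, and we prove them in full.

Section \ref{sec:main} contains the theorem and its proof, and section
\ref{sec:appli} draws some consequences. The auxiliary lemmas are in the
appendices. The separate first-order result on position-dependent degenerate
points \cite[Theorem 2.12]{BCMQ} is not considered.

\section{Tight-binding Hamiltonians and main result}\label{sec:main}

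\paragraph{Symbols near a degenerate point.}
Fix $d,n,p\in\N$, $K\in\R^d$, $E\in\R$ and $\delta_0>0$. Symbols are smooth
$n\times n$ matrix-valued functions on $\R^{2d}$. They may depend on
$\delta\in(0,\delta_0]$, which we omit from the notation. The Weyl quantization
$\Op$ and the symbol classes are recalled in Appendix \ref{app:pdo}.
We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\R^d;\mathbb{C}^n)$, $s\in\N_0$,
and set $H^\infty=\bigcap_sH^s$ and $D=-i\partial$. Constants $C$ and exponents
$k$ may change from line to line but never depend on $\delta$ or on time.

The hypotheses below are Assumptions 2.1 and 2.13 of \cite{BCMQ}, written in the
variable $\zeta=(\xi-K)/\delta$.

\begin{assumption}\label{ass}
The symbols $a$, $b_0\in S^1$, $b_1\in S(\jp\zeta^2)$, $b_{0p}\in S^p$ and
$b_{1p}\in S(\jp\zeta^{p+1})$ are Hermitian. For some $\nu_0,\nu_1,\nu_2\ge0$
and all multi-indices $\alpha,\beta$,
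\begin{equation}\label{eq:reg}
 |\partial_X^\alpha\partial_\xi^\beta a(X,\xi)|
 \le C_{\alpha\beta}\,\delta^{-\nu_0-\nu_1|\alpha|-\nu_2|\beta|}.
\end{equation}
For some $\mu,C_0>0$ and $\eta>\nu_1$, the symbol
$\ell(X,\zeta):=\delta^{-1}\big(a(X,K+\delta\zeta)-EI_n\big)$ satisfies
\begin{equation}\label{eq:exp}
 \ell=b_0+\delta^\mu b_1=b_{0p}+\delta^{p-1+\mu}b_{1p}
 \qquad\text{when } |\zeta|\le C_0\delta^{-\eta}.
\end{equation}
For some $c>0$, we have on all of $\R^{2d}$
\begin{equation}\label{eq:ell}
 |\det b_0|^{1/n}\ge c\jp\zeta-c^{-1},\qquad
 |\det (\delta b_{0p})|^{1/n}\ge c\jp{\delta\zeta}^p-c^{-1}.
\end{equation}
\end{assumption}

\paragraph{Wave packets and error estimate.}
Define
\[
 H_\delta:=\Op[a(\delta x,\xi)],\qquad L:=\Op\ell,\qquad \bH_p:=\Op b_{0p},\qquad
 Uf(x):=e^{iK\cdot x}\delta^{d/2}f(\delta x).
\]
For each $\delta$, the operators $H_\delta$ and $L$ are bounded and self-adjoint
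on $L^2$ by (P1) in Appendix \ref{app:pdo}. The self-adjointness of $\bH_p$ is
checked in Step 3 below. Substituting $\xi=K+\delta\zeta$ and $Y=\delta y$ in the
Weyl integral gives $H_\delta U=U(E+\delta L)$. For an envelope
$\phi_0\in H^\infty$ and $T=\delta t$, the tight-binding solution and its
macroscopic approximation are thus
\begin{equation}\label{eq:packets}
 \varphi_\delta(t):=e^{-itH_\delta}U\phi_0=e^{-iEt}Ue^{-iTL}\phi_0,\qquad
 \psi_\delta(t):=e^{-iEt}Ue^{-iT\bH_p}\phi_0 .
\end{equation}

\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold, and let $\phi_0\in H^\infty$, $m\in\N_0$ and
$q\ge0$. Then, for all $T,t\ge0$ and $0<\delta\le\delta_0$,
\begin{align}
 \|(e^{-iTL}-e^{-iT\bH_p})\phi_0\|_m
   &\le C\delta^{p-1+\mu}\,T\,(1+\delta^qT^m),\label{eq:macro}\\
 \|\psi_\delta(t)-\varphi_\delta(t)\|_m
   &\le C\delta^{p+\mu}\,t\,\big(1+\delta^q(\delta t)^m\big).\label{eq:micro}
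\end{align}
\end{theorem}

Since $1+T^m\le2(1+T^{m+M})$, the case $q=0$ gives \eqref{eq:old} for every
$M\ge0$. This is \cite[Theorem 2.14]{BCMQ}, including its explicit exponent.
The first-order result \cite[Theorem 2.7]{BCMQ} is the case $q=0$, $p=1$,
$b_{01}=b_0$, $b_{11}=b_1$. There the second inequality in \eqref{eq:ell} follows
from the first, with a smaller $c$.

\begin{proof}
For a family of operators $R$, we write $R=O(\delta^N)$ if for every $s$ there
are $s'$ and $C$ such that $\|Rf\|_s\le C\delta^N\|f\|_{s'}$ for all
$f\in H^\infty$.

\medskip\noindent\emph{Step 1: the filtered Hamiltonians.}
Set $\eps:=\min\{\eta,\mu/(p+1)\}$. Take a real $\chi\in C_c^\infty(\R^d)$, equal
to $1$ near the origin and supported in $\{|\zeta|<C_0\delta_0^{\eps-\eta}\}$, and
put $\chi_\delta(\zeta):=\chi(\delta^\eps\zeta)\in S(1)$. On the support of
$\chi_\delta$, the identities \eqref{eq:exp} hold and
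$\delta^\mu\jp\zeta^{p+1}\le C$. Hence the Hermitian symbols
\[
 v:=\chi_\delta(\ell-b_0)=\delta^\mu\chi_\delta b_1,\qquad
 v_p:=\chi_\delta(b_{0p}-b_0)=v-\delta^{p-1+\mu}\chi_\delta b_{1p}
\]
belong to $S(1)$. Define
\[
 G:=\Op(b_0+v),\qquad G_p:=\Op(b_0+v_p).
\]
By \eqref{eq:ell}, $|\det b_0|^{1/n}\ge\frac c2\jp\zeta$ for $|\zeta|\ge2/c^2$.
Lemma \ref{lem:elliptic}, with $j=1$ and $\kappa$ independent of $\delta$, shows
that $G$ and $G_p$ are self-adjoint and that
\begin{equation}\label{eq:uniform}
 \|e^{-iTG}f\|_s+\|e^{-iTG_p}f\|_s\le C_s\|f\|_s,\qquad s\in\N_0,\quad T\ge0 .
\end{equation}

\medskip\noindent\emph{Step 2: differences of the generators.}
We claim that for every $N\ge0$,
\begin{equation}\label{eq:diff}
\begin{aligned}
 L-G&=\Op\big[(1-\chi_\delta)(\ell-b_0)\big]=O(\delta^N),\\
 G-G_p&=\delta^{p-1+\mu}\,\Op[\chi_\delta b_{1p}]=O(\delta^{p-1+\mu}),\\
 \bH_p-G_p&=\Op\big[(1-\chi_\delta)(b_{0p}-b_0)\big]=O(\delta^N).
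\end{aligned}
\end{equation}
Let $\theta:=\nu_1/\eta\in[0,1)$. Call a symbol $r$ \emph{admissible} if there is
a $k$ such that
\begin{equation}\label{eq:adm}
 |\partial_X^\alpha\partial_\zeta^\beta r(X,\zeta)|
 \le C_\alpha\jp\zeta^{k+\theta|\alpha|}
 \qquad\text{for all $\alpha$ and all } |\beta|\le2d .
\end{equation}
Admissible symbols form an algebra containing $\chi_\delta$, $b_0$, $b_1$,
$b_{0p}$ and $b_{1p}$, and their quantizations are $O(1)$ by Lemma \ref{lem:ibp}.
It is therefore enough to check that $\ell$ and $\delta^{-N}(1-\chi_\delta)$ are
admissible.

For $|\zeta|<C_0\delta^{-\eta}$, the symbol $\ell$ satisfies \eqref{eq:adm} by
\eqref{eq:exp}. Elsewhere $\delta^{-1}\le C\jp\zeta^{1/\eta}$, so that
\eqref{eq:reg} gives, for $|\beta|\le 2d$,
\[
 |\partial_X^\alpha\partial_\zeta^\beta\ell|
 \le C_\alpha\delta^{-1-\nu_0-2d\nu_2-\nu_1|\alpha|}
 \le C_\alpha\jp\zeta^{(1+\nu_0+2d\nu_2)/\eta+\theta|\alpha|}.
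\]
The symbol $\delta^{-N}(1-\chi_\delta)$ satisfies \eqref{eq:adm} with $k=N/\eps$,
because $\delta^{-1}\le C\jp\zeta^{1/\eps}$ on its support. This proves
\eqref{eq:diff}.

\medskip\noindent\emph{Step 3: crude bounds for the unfiltered evolutions.}
There is a $k$, depending on $m$, such that
\begin{equation}\label{eq:crude}
 \|e^{-iTL}f\|_m\le C\delta^{-k}(1+T)^m\|f\|_m,\qquad
 \|e^{-iT\bH_p}f\|_m\le C\delta^{-k}\|f\|_{pm}.
\end{equation}
Indeed, by \eqref{eq:reg} and (P1), each $\Op(\partial_X^\beta\ell)$ is bounded on
$L^2$ by a constant times a power of $\delta^{-1}$. By the Leibniz rule
\eqref{eq:leibniz}, Lemma \ref{lem:comm} applies to $L$ with $\lambda$ of the same
form, which gives the first bound. Next, \eqref{eq:ell} implies
\[
 |\det b_{0p}|^{1/n}\ge\frac{c}{2\delta}\jp{\delta\zeta}^p
 \ge c'\delta^p\jp\zeta^p\qquad\text{for }|\zeta|\ge\frac{2}{c^2\delta},
\]
with $c'>0$ independent of $\delta$. After decreasing $c'$, Lemma
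\ref{lem:elliptic} applies to $\bH_p$ with $j=p$ and $\kappa=c'\delta^p$. It gives
self-adjointness and the second bound.

\medskip\noindent\emph{Step 4: comparison.}
Use Duhamel's formula
\begin{equation}\label{eq:duhamel}
 (e^{-iTP}-e^{-iTQ})\phi_0=-i\int_0^Te^{-i(T-S)P}(P-Q)\,e^{-iSQ}\phi_0\,dS
\end{equation}
with $(P,Q)=(L,G)$, $(G,G_p)$ and $(\bH_p,G_p)$. In each case $Q$ is a filtered
operator. Thus $e^{-iSQ}\phi_0$ is continuous in $S$ in every $H^s$ (Lemma
\ref{lem:elliptic}), which justifies the formula, and it is bounded in every $H^s$
uniformly in $S$ and $\delta$ by \eqref{eq:uniform}. Estimating $P-Q$ by
\eqref{eq:diff}, and $e^{-i(T-S)P}$ by \eqref{eq:uniform} or \eqref{eq:crude}, we get
\begin{align*}
 \|(e^{-iTL}-e^{-iTG})\phi_0\|_m&\le C_N\,\delta^{N-k}\,T(1+T)^m,\\
 \|(e^{-iTG}-e^{-iTG_p})\phi_0\|_m&\le C\,\delta^{p-1+\mu}\,T,\\
 \|(e^{-iT\bH_p}-e^{-iTG_p})\phi_0\|_m&\le C_N\,\delta^{N-k}\,T .
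\end{align*}
Here $k$ is the exponent in \eqref{eq:crude} and does not depend on $N$. Taking
$N=k+p-1+\mu+q$ and adding proves \eqref{eq:macro}.

Finally, $U$ is unitary on $L^2$ and $D_xU=U(K+\delta D_X)$, so that
$\|Uf\|_m\le C\|f\|_m$. Hence \eqref{eq:micro} follows from \eqref{eq:packets} and
\eqref{eq:macro}.
\end{proof}

\begin{remark}
For \cite[Theorem 2.7]{BCMQ} alone, no filter is required. The two-region argument
of Step 2 shows that $\delta^{-\mu}(\ell-b_0)$ is admissible, so
$L-\Op b_0=O(\delta^\mu)$. The commutator hypothesis of that theorem allows Lemma
\ref{lem:comm} to be applied to $H_\delta$ with $\lambda=C\delta$. A single use of
\eqref{eq:duhamel}, with $(P,Q)=(L,\Op b_0)$ and multiplied by $U$, then concludes.
\end{remark}

\section{Applications}\label{sec:appli}

\paragraph{Time of validity.}
Given $N\ge0$, the choice $q=mN$ in \eqref{eq:micro} bounds the $H^m$ error by
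$C\delta^{p+\mu}t$ for $t\le\delta^{-N}$. The model $\bH_p$ is therefore accurate
for all $t\ll\delta^{-p-\mu}$. This range cannot be improved under Assumption
\ref{ass}. Indeed, replacing $a$ by $a+\delta^{p+\mu}I_n$ preserves the assumption
with the same $b_0$ and $b_{0p}$, and multiplies $\varphi_\delta$ by
$e^{-i\delta^{p+\mu}t}$. The larger of the two $L^2$ errors is then at least
$|\sin(\delta^{p+\mu}t/2)|\,\|\phi_0\|_0$.

\paragraph{Pointwise errors.}
Estimate \eqref{eq:macro} controls derivatives in the macroscopic variable. With
$m>d/2$, the Sobolev embedding gives
\[
 \delta^{-d/2}\,\|\psi_\delta(t)-\varphi_\delta(t)\|_{L^\infty}
 \le C\delta^{p+\mu}t,\qquad 0\le t\le\delta^{-N}.
\]
The left side is the error relative to the initial amplitude, and the factor
$\delta^{-d/2}$ lost in \cite[Remark 2.15]{BCMQ} is absent from the right side. For
the Haldane model of \cite[Section 3.1]{BCMQ}, where $\mu=1$, the Dirac
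approximation thus has relative pointwise error $O(\delta)$ for $t\le C/\delta$.

\appendix
\numberwithin{equation}{section}

\section{Weyl operators}\label{app:pdo}

\subsection{Notation and textbook facts}

For $f$ in the Schwartz space $\mathcal S$,
\[
 \Op(b)f(X):=\iint e^{iZ\cdot\zeta}\,b\big(X-\tfrac Z2,\zeta\big)f(X-Z)\,
 \frac{dZ\,d\zeta}{(2\pi)^d}.
\]
We write $b\in S(\jp\zeta^j)$ if
$|\partial_X^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}\jp\zeta^j$ for all
$\alpha,\beta$, and $b\in S^j$ if the same holds with $\jp\zeta^{j-|\beta|}$ on the
right. The best constants are the seminorms of $b$. They are bounded uniformly in
$\delta$ unless another bound is stated.

For fixed $\delta$, every symbol in this note lies in some $S(\jp\zeta^j)$. Its
quantization is then continuous on $\mathcal S$ and on $\mathcal S'$, and is
symmetric on $\mathcal S$ if the symbol is Hermitian \cite[Chapter 4]{Zw}.
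We use two further facts.
\begin{itemize}
\item[(P1)] (Calder\'on--Vaillancourt, \cite[Theorem 4.23]{Zw}.) There is an
integer $N_d$ such that
$\|\Op b\|_{L^2\to L^2}\le C\max_{|\gamma|\le N_d}\|\partial^\gamma b\|_{L^\infty}$
for all $b\in S(1)$.
\item[(P2)] (\cite[Theorems 18.1.13, 18.5.4 and 18.5.10]{Hor}.) If $b\in S^j$, then
$\Op b:H^{s+j}\to H^s$ is bounded for every real $s$, with norm controlled by
finitely many seminorms of $b$. If also $b'\in S^{j'}$, then
$\Op(b)\Op(b')=\Op(bb')+\Op(\rho)$, where $(b,b')\mapsto\rho$ is a continuous
bilinear map $S^j\times S^{j'}\to S^{j+j'-1}$.
\end{itemize}
Differentiating the defining integral gives
\begin{equation}\label{eq:leibniz}
 [\partial^\alpha,\Op b]=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
 \Op(\partial_X^\beta b)\,\partial^{\alpha-\beta}.
\end{equation}
Together with (P1), this shows that symbols in $S(1)$ give operators bounded on
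every $H^s$, $s\in\N_0$.

\subsection{Admissible symbols}

\begin{lemma}\label{lem:ibp}
Let $r$ satisfy \eqref{eq:adm} with $0\le\theta<1$. For every $s\in\N_0$ there are
$s'$ and $C$ such that $\|\Op(r)f\|_s\le C\|f\|_{s'}$ for all $f\in H^\infty$.
\end{lemma}

\begin{proof}
By density we may take $f\in\mathcal S$. We may also assume that $r$ has compact
support in $\zeta$: the symbols $r_R=\chi(\zeta/R)r$ satisfy \eqref{eq:adm}
uniformly in $R\ge1$, and $\Op(r_R)f\to\Op(r)f$ in $\mathcal S'$ as $R\to\infty$.
Integrating by parts in $\zeta$ and then in $Z$, we have for any $J\in\N$
\[
 \Op(r)f(X)=\iint\frac{e^{iZ\cdot\zeta}}{\jp\zeta^{2J}}\,(1-\Delta_Z)^J
 \Big[\jp Z^{-2d}\big((1-\Delta_\zeta)^dr\big)\big(X-\tfrac Z2,\zeta\big)f(X-Z)\Big]
 \frac{dZ\,d\zeta}{(2\pi)^d}.
\]
The $X$-derivatives of the integrand of order at most $s$ are bounded by
\[
 C\jp\zeta^{k+\theta s-2J(1-\theta)}\,\jp Z^{-2d}
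 \sum_{|\gamma|\le s+2J}|\partial^\gamma f(X-Z)| .
\]
Choose $J$ so that the exponent of $\jp\zeta$ is less than $-d$. Minkowski's
inequality gives the result with $s'=s+2J$.
\end{proof}

\section{Sobolev bounds for Schr\"odinger evolutions}

\begin{lemma}\label{lem:elliptic}
Let $j\in\N$, and let $b\in S^j$ and $v\in S(1)$ be Hermitian. Suppose that for
some $\kappa=\kappa(\delta)\in(0,1]$,
\[
 |\det b|^{1/n}\ge\kappa\jp\zeta^j\qquad\text{when }|\zeta|\ge1/\kappa .
\]
Then $P=\Op(b+v)$ is self-adjoint with domain $H^j$. For $f\in H^\infty$ and
$s\in\N_0$, the map $T\mapsto e^{-iTP}f$ is continuous in $H^s$, and
\[
 \|e^{-iTP}f\|_s\le C\kappa^{-k}\|f\|_{js},\qquad T\in\R,
\]
with $C$ and $k$ independent of $\kappa$ and $f$.
\end{lemma}

\begin{proof}
Let $\omega$ be smooth, equal to $0$ for $|\zeta|\le1$ and to $1$ for
$|\zeta|\ge2$, and set $w:=\omega(\kappa\zeta)\,b^{-1}$. Cramer's rule gives
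$|b^{-1}|\le C\kappa^{-n}\jp\zeta^{-j}$ for $|\zeta|\ge1/\kappa$. Since
$\partial(b^{-1})=-b^{-1}(\partial b)b^{-1}$, each $S^{-j}$ seminorm of $w$ is at
most $C\kappa^{-k}$ for some $k$. The $S^{-1}$ seminorms of
$I_n-wb=(1-\omega(\kappa\zeta))I_n$ are at most $C\kappa^{-1}$. By (P2), we thus
have $I=\Op(w)\Op(b)+\Op(\rho)$, where each $S^{-1}$ seminorm of $\rho$ is at most
$C\kappa^{-k}$ for some $k$. Equivalently,
\begin{equation}\label{eq:parametrix}
 u=\Op(w)\big(Pu-\Op(v)u\big)+\Op(\rho)u,\qquad u\in\mathcal S'.
\end{equation}
If $u$ and $Pu$ are in $L^2$, then $j$ uses of \eqref{eq:parametrix} show that
$u\in H^j$. The symmetric operator $P$ on $H^j$ is therefore self-adjoint.

Identity \eqref{eq:parametrix} also gives
$\|u\|_{s+1}\le C\kappa^{-k}(\|Pu\|_s+\|u\|_s)$ whenever the right side is finite.
By induction on $s$, every $u$ in the domain of $P^s$ satisfies
\begin{equation}\label{eq:powers}
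 \|u\|_s\le C\kappa^{-k}\sum_{l=0}^s\|P^lu\|_0 .
\end{equation}
For $u(T)=e^{-iTP}f$, the sum is independent of $T$, and at $T=0$ it is at most
$C\|f\|_{js}$. Continuity follows by applying \eqref{eq:powers} to $u(T)-u(T')$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $P$ be bounded and self-adjoint on $L^2$, and bounded on $H^m$. Suppose that
$\|[\partial^\alpha,P]u\|_0\le\lambda\|u\|_{|\alpha|-1}$ for $u\in H^m$ and
$1\le|\alpha|\le m$. Then
\[
 \|e^{-iTP}f\|_m\le C(1+\lambda T)^m\|f\|_m,\qquad T\ge0,
\]
where $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
The exponential series converges in $H^m$, so $u(T)=e^{-iTP}f$ is smooth in $T$
with values in $H^m$. It satisfies
$(D_T+P)\partial^\alpha u=-[\partial^\alpha,P]u$. Duhamel's formula and unitarity
on $L^2$ give
\[
 \|u(T)\|_s\le C\|f\|_s+C\lambda\int_0^T\|u(S)\|_{s-1}\,dS,\qquad 1\le s\le m .
\]
The bound follows by induction on $s$, starting from $\|u(T)\|_0=\|f\|_0$.
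\end{proof}

\end{document}
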